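\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\V}{\mathcal V}
\newcommand{\bV}{\overline{\mathcal V}}
\newcommand{\hV}{\widehat{\mathcal V}}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\Uv}{U_v(\mathfrak{g})}
\newcommand{\Uvv}{U_{v^{-1}}(\mathfrak{g})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An elementary proof of the fermionic formula]
{An elementary proof of the fermionic formula\\
for quantum Whittaker vectors}
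\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Feigin, Jimbo, Miwa and Mukhin found a fermionic formula for the
scalar products of Whittaker vectors of a quantum group. We deduce it from
one rank one commutation relation, without root vectors, the universal $R$
matrix or central elements. We also obtain their quasi-classical
decompositions, for all simple Lie algebras, by diagonalizing a triangular
matrix.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
\cite{FFJMM} (Theorems 3.1 and 3.2 there). Scalar products of Whittaker
vectors in Verma modules over a quantum group are the coefficients of an
eigenfunction of the difference Toda Hamiltonian (see \cite{Et}, \cite{Sev}),
and the theorem writes these coefficients as fermionic sums. It has since
been used in the study of principal subspaces (see \cite{FJM}) and of zastava
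spaces (see \cite{BF1}, \cite{BF2}, \cite{La}). Our proof needs only the
commutation relations among the Chevalley generators.

\subsection{Whittaker vectors and the Casimir element.}
Let $\g$ be a simple Lie algebra of rank $l$ and let $q=v^2$. Denote by
$J^\la_\beta$ the normalized scalar product of the components of weight
$\la-\beta$ of a Whittaker vector and its dual (see \eqref{J}). The fermionic
formula is the solution of the recursion
\[
J^\la_\beta=\sum_{0\le\ga\le\beta}
\frac{q^{(\ga,\ga)/2-(\la+\rho,\ga)}}{(q)_{\beta-\ga}}\,J^\la_\ga .
\]
In \cite{FFJMM} this recursion comes from evaluating a matrix element of the
Drinfeld Casimir element in two ways. That argument has four inputs: the
Cartan--Weyl root vectors for a normal order extending a given order of the
simple roots, the product formula for the universal $R$ matrix \cite{KT},
Drinfeld's theorem on the Casimir element \cite{Dri}, and the vanishing of
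the non-simple root vectors on the Whittaker vector \cite{Et}, \cite{Sev}.
We use none of them.

\subsection{An intertwining relation.}
We multiply the generators by Cartan elements and scalars, so that the
normalized Whittaker vector $w$ satisfies $e_iw=w$, and so that
\[
e_if_i-q_if_ie_i=(1-q_i)(1-k_i),\qquad k_i=K_i^{-2}.
\]
This relation gives
\[
(e_i-k_i)\,(f_i;q_i)_\infty=(q_if_i;q_i)_\infty\,(e_i-1).
\]
If the nodes are numbered along the orientation of the Dynkin graph, then
$e_i-k_i$ commutes up to a scalar with $f_j$ for $j<i$, and $e_i-1$ commutes
with $f_j$ for $j>i$. Hence the vector
$(f_1;q_1)_\infty\cdots(f_l;q_l)_\infty\,w$ is annihilated by all $e_i-k_i$.
So is the vector obtained by multiplying each component $w_\beta$ by
$q^{(\beta,\beta)/2-(\la+\rho,\beta)}$. The two vectors have the same highest
component, so they agree. Pairing them with the dual Whittaker vector gives
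the recursion.

\subsection{Earlier work.}
The equality of these two vectors is essentially the formula of \cite{FFJMM}
for the action of the Casimir element on the Whittaker vector. Our
contribution is its direct proof. Ordered products of $q$-exponentials of
Chevalley generators, and their relation to the $R$ matrix, were studied in
\cite{Be}. A Gaussian multiplied by $q$-exponentials is familiar in the
theory of the $q$-Toda chain as the Dehn twist, or time translation
(see \cite{SS}, \cite{DK}).

The method of \cite{FFJMM} was extended to pairs of different orientations in
\cite{GT}. In type $A$ the recursion can also be derived from the explicit
Toda equation (see \cite{FFJMM}, Appendix A). Whittaker vectors are computed
directly from the commutation relations in \cite{DKT}, for simple and affine
Lie algebras and for $U_v(\mathfrak{sl}_{l+1})$. The geometric arguments of
\cite{BF1}, \cite{BF2}, \cite{La} establish the same recursion for the
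characters of zastava spaces. For Whittaker vectors of general type we know
no earlier proof that avoids the $R$ matrix.

\subsection{Plan of the paper}
Section 2 contains the definitions and the statement of the theorem.
Section 3 contains the whole proof. Section 4 is a supplement, in which we
show that the quasi-classical decompositions of \cite{FFJMM} are formal
consequences of the recursion.

\section{Whittaker vectors and fermionic sums}

In this section we recall the setting of \cite{FFJMM}, keeping its
conventions, and state the result.

\subsection{Quantum groups}
Let $\al_1,\dots,\al_l$ and $\omega_1,\dots,\omega_l$ be the simple roots and
the fundamental weights of a complex simple Lie algebra $\g$. We write $P$
for the weight lattice, $P_+$ for the set of dominant weights,
$Q_+=\sum_i\Z_{\ge0}\al_i$ and $\rho=\sum_i\omega_i$. The inequality
$\ga\le\beta$ means $\beta-\ga\in Q_+$. The invariant form is scaled so that
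the numbers $d_i=(\al_i,\al_i)/2=(\rho,\al_i)$ are coprime positive integers.
Put $q=v^2$, $v_i=v^{d_i}$, $q_i=q^{d_i}$. The ground field is
$\K=\C(v^{1/\mathcal N})$, where $\mathcal N(P,P)\subset\Z$.

The algebra $\Uv$ has generators $E_i$, $F_i$ and $K_\mu$ ($\mu\in P$). They
satisfy $K_0=1$, $K_\mu K_{\mu'}=K_{\mu+\mu'}$,
\begin{equation}\label{rel}
\begin{gathered}
K_\mu E_i=v^{(\mu,\al_i)}E_iK_\mu,\qquad
K_\mu F_i=v^{-(\mu,\al_i)}F_iK_\mu,\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}},\qquad K_i=K_{\al_i},
\end{gathered}
\end{equation}
and the quantum Serre relations, which we shall not need. The generators of
$\Uvv$ are marked with a bar. Let $\sigma:\Uv\to\Uvv$ be the $\K$-linear
anti-isomorphism with $\sigma(E_i)=\bar F_i$, $\sigma(F_i)=\bar E_i$,
$\sigma(K_\mu)=\bar K_{-\mu}$.

\subsection{Verma modules}
The highest weight $\la$ is either an element of $P$ or generic. In the
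generic case the $v^{(\la,\omega_i)}$ are independent variables, which we
adjoin to $\K$. We set $z_i=q^{-(\la,\al_i)}$.

Let $\V=\bigoplus_{\beta\in Q_+}\V_\beta$ and
$\bV=\bigoplus_{\beta\in Q_+}\bV_\beta$ be the Verma modules of highest
weight $\la$ over $\Uv$ and $\Uvv$, with highest weight vectors $\one$ and
$\bar\one$. Here $K_\mu$ acts on $\V_\beta$ by $v^{(\mu,\la-\beta)}$, and
$\bar K_\mu$ acts on $\bV_\beta$ by $v^{-(\mu,\la-\beta)}$. The Shapovalov
pairing $\V\times\bV\to\K$ is determined by
\[
(\one,\bar\one)=1,\qquad (a\xi,\bar\xi)=(\xi,\sigma(a)\bar\xi)
\quad(a\in\Uv).
\]
For $\xi$ in the completion $\hV=\prod_\beta\V_\beta$ we denote its
components by $\xi_\beta$, with $\xi_\beta=0$ for $\beta\notin Q_+$.

\subsection{Whittaker vectors}
Orient the Dynkin graph. Put $\e_{ij}=1$ and $\e_{ji}=-1$ for each arrow
$i\to j$, and $\e_{ij}=0$ for all other pairs. Take $c_i\in\K^\times$ and
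$\nu_i\in P$ with
\begin{equation}\label{nu}
(\nu_i,\al_j)-(\nu_j,\al_i)=\e_{ij}(\al_i,\al_j).
\end{equation}
The Whittaker vector $\theta\in\hV$ and the dual Whittaker vector
$\bar\theta\in\prod_\beta\bV_\beta$ are defined by $\theta_0=\one$,
$\bar\theta_0=\bar\one$ and
\begin{equation}\label{whit}
E_iK_{\nu_i}\theta=\frac{c_i}{1-v_i^2}\,\theta,\qquad
\bar E_i\bar K_{\nu_i}\bar\theta=\frac{c_i^{-1}}{1-v_i^{-2}}\,\bar\theta .
\end{equation}
The quantities to be computed are
\begin{equation}\label{J}
J^\la_\beta=v^{-(\beta,\beta)/2+(\la,\beta)}\,(\theta_\beta,\bar\theta_\beta).
\end{equation}

For $\la\in P$ this definition requires $\la+\rho\in-P_+$. Indeed, suppose
that $n=(\la+\rho,\al_i)/d_i>0$. Then $E_i$ annihilates
$\V_{n\al_i}=\K F_i^n\one$, whereas \eqref{whit} forces
$E_i^n\theta_{n\al_i}\ne0$. So from now on $\la$ is generic or
$\la+\rho\in-P_+$. In both cases the pairing is non-degenerate \cite{DCK}, and
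$\theta,\bar\theta$ exist and are unique \cite{Sev}. These facts serve only
to make the definition meaningful: the proof applies to any solutions of
\eqref{whit}.

\subsection{Fermionic recursion}
For $\beta=\sum_im_i\al_i\in Q_+$ put
\[
(q)_\beta=\prod_{i=1}^l\prod_{n=1}^{m_i}(1-q_i^n),\qquad
\tau^\la_\beta=q^{(\beta,\beta)/2-(\la+\rho,\beta)}.
\]

\begin{thm}[\cite{FFJMM}, Theorem 3.1]\label{main}
We have $J^\la_0=1$ and
\begin{equation}\label{frec}
J^\la_\beta=\sum_{0\le\ga\le\beta}
\frac{\tau^\la_\ga}{(q)_{\beta-\ga}}\,J^\la_\ga\qquad(\beta\in Q_+).
\end{equation}
These relations determine the $J^\la_\beta$ as rational functions of
$q,z_1,\dots,z_l$. Thus $J^\la_\beta$ does not depend on $\e$, $\nu$ or $c$.
\end{thm}

The fermionic sum on the interval $[0,s]$ is
\begin{gather*}
J^\la_\beta[0,s]=\sum_{\ga^{(0)}+\dots+\ga^{(s)}=\beta}
\frac{q^{B}}{\prod_{t}(q)_{\ga^{(t)}}},\\
B=\frac12\sum_{t,t'}\min(t,t')(\ga^{(t)},\ga^{(t')})
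-\sum_t t\,(\la+\rho,\ga^{(t)}),
\end{gather*}
where $\ga^{(t)}\in Q_+$. These are the partial sums of the series
$J^\la_\beta[0,\infty)$, in which $t$ runs over all non-negative integers.
We sum this series in the ring $A=\C(q)[[z_1,\dots,z_l]]$ if $\la$ is
generic, and in $A=\C[[q]]$ if $\la+\rho\in-P_+$. Let $\m$ be the maximal
ideal of $A$. In both cases $(q)_\beta$ is invertible in $A$, and
\begin{equation}\label{small}
\tau^\la_\beta\in\m\qquad(\beta\in Q_+\setminus\{0\}).
\end{equation}

\begin{thm}[\cite{FFJMM}, Theorem 3.2]\label{main2}
The series $J^\la_\beta[0,\infty)$ converges to $J^\la_\beta$.
\end{thm}

\section{Derivation of the recursion}

\subsection{Normalized generators}
The Dynkin graph has no cycles, so we may number its nodes in such a way that
$i<j$ for every arrow $i\to j$. Set
\[
e_i=c_i^{-1}(v_i^{-1}-v_i)E_iK_{\nu_i-\al_i},\qquad
f_i=c_i(1-v_i^{-2})K_{-\nu_i}F_i,\qquad k_i=K_i^{-2}.
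\]

\begin{lem}\label{comm}
We have $k_if_j=q^{(\al_i,\al_j)}f_jk_i$ for all $i,j$, and
\[
e_if_j=
\begin{cases}
q^{(\al_i,\al_j)}f_je_i&\text{if }j<i;\\
q_if_ie_i+(1-q_i)(1-k_i)&\text{if }j=i;\\
f_je_i&\text{if }j>i.
\end{cases}
\]
\end{lem}

\begin{proof}
The first relation is contained in \eqref{rel}. With
$\mu=\nu_i-\nu_j-\al_i$, the relations \eqref{rel} also give
\begin{align*}
E_iK_{\nu_i-\al_i}\cdot K_{-\nu_j}F_j&=v^{-(\mu,\al_j)}E_iF_jK_\mu,\\
K_{-\nu_j}F_j\cdot E_iK_{\nu_i-\al_i}&=v^{(\nu_j,\al_j-\al_i)}F_jE_iK_\mu .
\end{align*}
By \eqref{nu}, the first exponent minus the second is
$(1-\e_{ij})(\al_i,\al_j)$. This settles the cases $j\ne i$. For $j=i$ we get
\[
e_if_i-q_if_ie_i=(v_i^{-1}-v_i)(1-v_i^{-2})\,q_i\,[E_i,F_i]K_i^{-1}
=(1-q_i)(1-k_i).\qedhere
\]
\end{proof}

\subsection{The intertwining relation}
Let $g_i(x)=(x;q_i)_\infty$ be the formal power series in $x$ determined by
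\begin{equation}\label{g}
g_i(0)=1,\qquad g_i(x)=(1-x)\,g_i(q_ix).
\end{equation}
Since $f_i$ maps $\V_\beta$ to $\V_{\beta+\al_i}$, power series in $f_i$ act
on $\hV$. We put
\[
G=g_1(f_1)\,g_2(f_2)\cdots g_l(f_l).
\]

\begin{prop}\label{key}
If $\xi\in\hV$ and $(e_i-1)\xi=0$, then $(e_i-k_i)G\xi=0$.
\end{prop}

\begin{proof}
Write $e,f,k,g,p$ for $e_i,f_i,k_i,g_i,q_i$, so that
$ef=pfe+(1-p)(1-k)$ and $kf=p^2fk$. Multiplying repeatedly by $f$ on the
right, we find
\[
ef^n=(pf)^ne+(1-p^n)\bigl(f^{n-1}-(pf)^{n-1}k\bigr)\qquad(n\ge1).
\]
The linear map $x^n\mapsto(1-p^n)x^{n-1}$ sends $g(x)$ to
$(g(x)-g(px))/x$, which equals $-g(px)$ by \eqref{g}. Therefore
\[
e\,g(f)=g(pf)\,e-g(pf)+g(p^2f)\,k.
\]
The last term is $k\,g(f)$, and we obtain
\begin{equation}\label{rank1}
(e_i-k_i)\,g_i(f_i)=g_i(q_if_i)\,(e_i-1).
\end{equation}
Now move $e_i-k_i$ through $G$ from left to right, using \eqref{rank1} at the
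$i$-th factor and Lemma \ref{comm} at the others. The result is
\[
(e_i-k_i)\,G=\prod_{j<i}g_j\bigl(q^{(\al_i,\al_j)}f_j\bigr)\cdot
g_i(q_if_i)\cdot\prod_{j>i}g_j(f_j)\cdot(e_i-1),
\]
with the factors in increasing order of $j$.
\end{proof}

\subsection{Proof of the theorems}
For $\beta=\sum_im_i\al_i$ write $y^\beta=\prod_iy_i^{m_i}$, and set
\[
\J^\la=\sum_{\beta\in Q_+}J^\la_\beta\,y^\beta,\qquad
\La=\sum_{\beta\in Q_+}\frac{y^\beta}{(q)_\beta}
=\prod_{i=1}^l\frac1{g_i(y_i)}.
\]
The last equality is Euler's identity: by \eqref{g}, the coefficients $h_n$
of $1/g_i$ satisfy $(1-q_i^n)h_n=h_{n-1}$. Let $T_\la$ be the operator on
$\hV$ which multiplies $\V_\beta$ by $\tau^\la_\beta$. We use the same symbol
for the operator $y^\beta\mapsto\tau^\la_\beta y^\beta$ on power series.
Then \eqref{frec} takes the form
\begin{equation}\label{gen}
\J^\la=\La\,T_\la\J^\la.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
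Define $w\in\hV$ by $w_\beta=v^{-(\beta,\beta)/2+(\la,\beta)}\theta_\beta$.
The first equation in \eqref{whit} says that
$e_i\theta_\beta=v^{(\beta-\la,\al_i)-d_i}\theta_{\beta-\al_i}$, that is,
$e_iw=w$. The ratio
$\tau^\la_{\beta+\al_i}/\tau^\la_\beta=q^{(\beta-\la,\al_i)}$ is the
eigenvalue of $k_i$ on $\V_\beta$, so $e_iT_\la w=k_iT_\la w$. Together with
Proposition \ref{key}, this shows that $\eta=Gw-T_\la w$ satisfies
\[
\eta_0=0,\qquad e_i\eta=k_i\eta\quad(1\le i\le l).
\]
In particular, $E_i\eta_\beta$ is a multiple of $\eta_{\beta-\al_i}$. We have
$\bV_\beta=\sum_i\bar F_i\bV_{\beta-\al_i}$ for $\beta\neq0$, and
$(\eta_\beta,\bar F_i\bar\xi)=(E_i\eta_\beta,\bar\xi)$. By induction on
$\beta$, it follows that $(\eta_\beta,\bV_\beta)=0$ for all $\beta$.

For $\xi\in\hV$ put $\Phi(\xi)=\sum_\beta(\xi_\beta,\bar\theta_\beta)y^\beta$.
Thus $\Phi(w)=\J^\la$ and $\Phi(\eta)=0$. The second equation in \eqref{whit}
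says that $\sigma(f_i)\bar\theta=\bar\theta$, whence
$\Phi(f_i\xi)=y_i\Phi(\xi)$. Consequently
\[
T_\la\J^\la=\Phi(T_\la w)=\Phi(Gw)=\prod_{i=1}^lg_i(y_i)\cdot\J^\la,
\]
which is \eqref{gen}.

Clearly $J^\la_0=1$. The relation \eqref{frec} expresses
$(1-\tau^\la_\beta)J^\la_\beta$ through the $J^\la_\ga$ with $\ga<\beta$.
By \eqref{small} it determines every $J^\la_\beta$, both as a rational
function of $q,z_1,\dots,z_l$ and as an element of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Set $M_\la=\La T_\la$. The series
$M_\la^{s+1}1=\La T_\la\La\cdots T_\la\La$ contains $s+1$ factors $\La$,
which we number $0,\dots,s$ from the left. Choose the monomial
$y^{\ga^{(t)}}$ in the $t$-th factor and put
$\beta_t=\ga^{(t)}+\dots+\ga^{(s)}$. The operators $T_\la$ then contribute
$\prod_{t=1}^s\tau^\la_{\beta_t}=q^B$, because
\[
\sum_{t=1}^s(\beta_t,\beta_t)=\sum_{t,t'}\min(t,t')(\ga^{(t)},\ga^{(t')}),
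\qquad\sum_{t=1}^s\beta_t=\sum_tt\ga^{(t)}.
\]
Hence
\begin{equation}\label{iter}
M_\la^{s+1}1=\sum_\beta J^\la_\beta[0,s]\,y^\beta .
\end{equation}
By \eqref{gen} we have $\J^\la-M_\la^{s+1}1=M_\la^{s+1}(\J^\la-1)$. The
series $\J^\la-1$ has no constant term. On such series, $M_\la$ raises the
$\m$-adic order of the coefficients by \eqref{small}, and creates no constant
term. Therefore $J^\la_\beta-J^\la_\beta[0,s]\in\m^{s+1}$.
\end{proof}

\begin{rem}
The derivation of \eqref{frec} did not use the finiteness of the root system.
It applies to any pair of vectors satisfying \eqref{whit} for a symmetrizable
Kac--Moody algebra, provided that the orientation has no oriented cycles.
\end{rem}

\section{Quasi-classical decompositions}

In Section 4 of \cite{FFJMM} further identities for the $J^\la_\beta$ are
obtained from tensor products of Verma modules and a homological vanishing
argument. In this section we deduce them from \eqref{gen} alone. The weights
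$\la,\mu,\kappa$ are generic, so all formulas are identities of rational
functions. They may be specialized wherever the terms have no poles.

\subsection{Diagonalization of $M_\mu$}
Denote by $[y^\al]H$ the coefficient of $y^\al$ in a power series $H$, and
set
\[
\ell_\al(H)=[y^\al]\bigl(\La^{-1}\J^{\al-\mu-2\rho}H\bigr)
\qquad(\al\in Q_+).
\]
For $\mathfrak{sl}_2$ the next statement is a limiting case of the Bailey
lemma together with its inversion (see \cite{An}, and \cite{ASW} for an $A_2$
Bailey lemma).

\begin{lem}\label{diag}
For every power series $H$ we have
\[
\ell_\al(M_\mu H)=\tau^\mu_\al\,\ell_\al(H),\qquad
H=\sum_{\al\in Q_+}\ell_\al(H)\,y^\al\J^{\mu-\al}.
\]
\end{lem}

\begin{proof}
Put $\mu'=\al-\mu-2\rho$. Expanding the exponents gives
\[
\tau^\mu_{\al-\ga}=\tau^\mu_\al\tau^{\mu'}_\ga,\qquad
\tau^\mu_{\al+\ga}=\tau^\mu_\al\tau^{\mu-\al}_\ga .
\]
The first equality and \eqref{gen} imply
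\[
\ell_\al(M_\mu H)=[y^\al]\bigl(\J^{\mu'}\cdot T_\mu H\bigr)
=\tau^\mu_\al\,[y^\al]\bigl((T_{\mu'}\J^{\mu'})\cdot H\bigr)
=\tau^\mu_\al\,\ell_\al(H).
\]
The second equality and \eqref{gen} show that $y^\al\J^{\mu-\al}$ is an
eigenvector of $M_\mu$ with eigenvalue $\tau^\mu_\al$. These eigenvalues are
distinct, so $\ell_\al(y^\ga\J^{\mu-\ga})=0$ for $\ga\ne\al$. For $\ga=\al$
the value is $1$. By triangularity, $H$ has a unique expansion in the series
$y^\ga\J^{\mu-\ga}$, and applying $\ell_\al$ gives its coefficients.
\end{proof}

\subsection{Recurrence relations}
Define
\[
X^{\la,\kappa}_\beta=\sum_{0\le\al\le\beta}
J^\la_{\beta-\al}\,\tau^\kappa_\al J^\kappa_\al .
\]
(In \cite{FFJMM} this sum appears as the expansion of a scalar product of
tensor products of Whittaker vectors.) By \eqref{gen},
\begin{equation}\label{X}
\sum_\beta X^{\la,\kappa}_\beta y^\beta=\La^{-1}\J^\la\J^\kappa .
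\end{equation}
We also set $J^\mu_\beta[0,-1]=\delta_{\beta,0}$, in agreement with
\eqref{iter}.

\begin{thm}
For every simple $\g$ we have $X^{\la,\kappa}_\beta=X^{\kappa,\la}_\beta$ and
\begin{align}
J^\mu_\beta[0,s]&=\sum_\al(\tau^\mu_\al)^s\,
J^{\al-\mu-2\rho}_\al J^{\mu-\al}_{\beta-\al}\qquad(s\ge-1),\label{a}\\
J^\la_\beta&=\sum_\al
X^{\la,\al-\mu-2\rho}_\al J^{\mu-\al}_{\beta-\al},\label{b}\\
q^{(\mu-\la,\beta)}J^\la_\beta&=\sum_\al(\tau^\mu_\al)^{-1}
X^{\la,\al-\mu-2\rho}_\al J^{\mu-\al}_{\beta-\al},\label{c}\\
X^{\la,\kappa}_\beta&=\sum_\al
X^{\la,\al-\mu-2\rho}_\al X^{\mu-\al,\kappa}_{\beta-\al},\label{d}
\end{align}
where the sums are over $0\le\al\le\beta$.
\end{thm}

\begin{proof}
The symmetry is clear from \eqref{X}. We have
$\ell_\al(\La)=J^{\al-\mu-2\rho}_\al$ and
$\ell_\al(\J^\la)=X^{\la,\al-\mu-2\rho}_\al$. Apply Lemma \ref{diag} to the
three series
\[
M_\mu^{s+1}1=M_\mu^s\La,\qquad \J^\la,\qquad
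M_\mu^{-1}\J^\la=T_\mu^{-1}T_\la\J^\la .
\]
This gives \eqref{a}, \eqref{b} and \eqref{c}, respectively. Multiplying the
expansion of $\J^\la$ by $\La^{-1}\J^\kappa$ gives \eqref{d}.
\end{proof}

Up to the symmetry of $X$, these are the identities of Theorems 4.11--4.13 of
\cite{FFJMM}. The symmetry itself and the case $s=0$ of \eqref{a} are proved
there in the simply laced case. For general $\g$ the symmetry is
Conjecture 4.6 of that paper.

\end{document}
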